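# Spanning grids in random point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** How long must the longest wire be if all $N$ live cells of a randomly damaged wafer are to be connected as a square array? Greene and El Gamal, and Leighton and Leiserson, gave a lower bound of order $(\log N)^{1/2}$. Leighton and Shor gave an upper bound of order $(\log N)^{3/4}$. We close this gap, and prove that the answer is $(c+o(1))(\log N)^{1/2}$, where $c$ is determined by a variational problem in the plane. One consequence is a sharp threshold for a random geometric graph to contain a spanning square grid. It lies between $\sqrt2$ and $2$ times the threshold for connectivity. The upper bound uses transport by the heat flow, and the lower bound uses the Hex lemma together with a hyperbolic branched cover of the plane.

## 1. Introduction and results

### 1.1. Preliminaries

Fix $q\in[1,\infty]$. Write $\|\cdot\|$ for the $\ell^q$-norm on $\mathbb R^2$, and $B$ for its closed unit ball. Both area and cardinality are denoted by $|\cdot|$.

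Two sites of $\mathbb Z^2$ are *neighbors* if their $\ell^1$-distance is $1$. A map from a subset of $\mathbb Z^2$ to $\mathbb R^2$ is *$L$-Lipschitz* if it takes neighbors to points at distance at most $L$. Let $G_n=\{0,\dots,n-1\}^2$. For a finite set $P\subset\mathbb R^2$ with at least $n^2$ points, define
$$
\Lambda_n(P)=\min\{L:\text{ there is an $L$-Lipschitz injection }G_n\to P\}.
$$

We take $P$ to be a random set of $N=n^2$ points in a square $[0,m]^2$, chosen in one of two ways. Each model has an associated constant $\lambda$.

* *The wafer model.* Here $m=m(n)$ is an integer with $N/m^2\to p\in(0,1)$, and $P$ is a uniformly random $N$-element subset of $G_m+(\frac12,\frac12)$. Equivalently, $P$ is site percolation conditioned to have $N$ open sites. Put $\lambda=-\log(1-p)$.
* *The continuum model.* Here $m=n$, and $P$ consists of $N$ independent uniform points. Put $\lambda=1$.

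An event holds *with high probability* (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

A *sheet* is a $1$-Lipschitz map $g:\mathbb Z^2\to\mathbb R^2$, not necessarily injective, such that $g(x)=x/2$ for all but finitely many $x$. An *obstacle* is a compact subset of $\mathbb R^2$ that meets the image of every sheet. Define
$$
\alpha=\inf\{|H|:H\text{ is an obstacle}\}.
$$
This constant depends only on the norm.

### 1.2. Main result

**Theorem 1.** *Consider either model. Let $\varepsilon\in(0,1)$ and*
$$
L_0=\sqrt{\frac{\log N}{\alpha\lambda}}.
$$

(a) *W.h.p., $\Lambda_n(P)\le(1+\varepsilon)L_0$.*

(b) *If $n'\le n$ and $\log n'/\log n\to1$, then w.h.p. $\Lambda_{n'}(P)>(1-\varepsilon)L_0$.*

*In particular, $\Lambda_n(P)/L_0\to1$ in probability.*

The injection in (a) is a bijection. By (b), discarding any fixed proportion of the points brings no saving to first order. We have no closed form for $\alpha$, but it satisfies the following bounds.

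**Proposition 2.** *We have $|B|/4\le\alpha\le|B|$. If $q\in\{1,2\}$, then $\alpha\le|B|/2$.*

The problem of estimating $\Lambda_n(P)$ comes from wafer-scale integration. Greene and El Gamal [10] and Leighton and Leiserson [14] proved lower bounds of order $\sqrt{\log N}$. Their constructions come within at most a factor $\log\log N$ of this if a small proportion of the live cells may be discarded.

When every live cell must be used, the best earlier bound known to us is $O((\log N)^{3/4})$. It follows from the minimax grid matching theorem of Leighton and Shor [15]. That theorem is tight, so its exponent cannot be improved by matching the points to a regular grid. Theorem 1 shows that the correct exponent is $1/2$, and identifies the leading constant.

Our results concern wire length only, and not the channel width also studied in [14]. For Lipschitz maps in the reverse direction, from a random set onto a grid, see [6]. For the distortion of matchings between random sets, see [2].

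### 1.3. Random geometric graphs

Take $N$ independent uniform points in $[0,1]^2$, and join two of them when their Euclidean distance is at most $r$. Connectivity and Hamiltonicity of this graph have the same sharp threshold $r_{\rm c}=\sqrt{\log N/(\pi N)}$; see [16] and [5]. Thresholds for balanced spanning trees are found in [7].

Rescaling the continuum model, with $q=2$, gives the following consequence of Theorem 1 and Proposition 2.

**Corollary 3.** *Let $N=n^2$ and $\varepsilon\in(0,1)$, and put $\kappa_*=\sqrt{\pi/\alpha}\in[\sqrt2,2]$. If $r\ge(1+\varepsilon)\kappa_*r_{\rm c}$, then w.h.p. the graph contains a spanning $n\times n$ grid. If $r\le(1-\varepsilon)\kappa_*r_{\rm c}$, then w.h.p. it does not.*

The general theorem of Goel, Rai and Krishnamachari [9] bounds the width of any monotone threshold by $O((\log N)^{3/4}/\sqrt N)$. In the present case that bound is larger than the threshold itself.

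Section 2 treats obstacles and contains the proof of Proposition 2. Parts (b) and (a) of Theorem 1 occupy Sections 3 and 4, respectively. Some questions are collected in Section 5.

## 2. Obstacles

We begin with two observations about sheets.

First, every point of the plane is close to every sheet $g$:
$$
\text{for each }z\in\mathbb R^2\text{ there is }x\in\mathbb Z^2\text{ with }\|g(x)-z\|\le1. \tag{1}
$$
To see this, cut each unit square along a diagonal and extend $g$ affinely. The extension agrees with $x\mapsto x/2$ outside a compact set, and so is surjective. Hence $z$ lies in the convex hull of $g(x),g(x'),g(x'')$ for some site $x$ and two of its neighbors $x',x''$. This gives (1).

Second, let $0<\kappa_0\le\frac12$, and let $t_0$ be a positive integer. Since the harmonic series diverges, there is a nondecreasing sequence $\kappa(t)$ that equals $\kappa_0$ for $t\le t_0$, equals $\frac12$ for large $t$, and satisfies
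$$
\kappa(t+1)-\kappa(t)\le\frac1{4(t+1)}.
$$
As $\|x\|\le2\|x\|_\infty$, the map $x\mapsto\kappa(\|x\|_\infty)\,x$ is a sheet. We call it a *$(\kappa_0,t_0)$-ramp*.

*Proof of Proposition 2.* By (1), the ball $B$ is an obstacle, so $\alpha\le|B|$.

Let $H$ be compact with $|H|<|B|/4$, and choose $s\in(0,\frac12)$ with $s^2|B|>|H|$. Every ball of radius $s$ contains a point outside $H$. Take a ramp with $\kappa_0=\min\{1-2s,\frac12\}$, and with $t_0$ so large that every edge with an endpoint mapped into $H$ has image of length $\kappa_0$. Move each value lying in $H$ to a point outside $H$ at distance at most $s$. The result is a sheet that avoids $H$. Thus $\alpha\ge|B|/4$.

Now let $q=2$, let $H$ be the closed disc of radius $1/\sqrt2$ about the origin, and suppose that a sheet avoids $H$. Two points outside $H$ at distance at most $1$ subtend an angle less than $\pi/2$ at the origin. The total change of argument around the image of a unit square is a multiple of $2\pi$ of absolute value less than $2\pi$, and is therefore $0$. By summation, the same holds around any large square. But there the total change is $2\pi$. So $H$ is an obstacle, and $\alpha\le\pi/2$.

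For $q=1$, take $H=[-a,a]^2$ with $a>\frac12$. Truncating both coordinates maps $\mathbb R^2\setminus H$ to $\partial H$ without increasing distances. Two points of $\partial H$ at distance at most $1$ do not lie on opposite sides, so they are joined by an arc of length at most $1$. This is less than a quarter of the perimeter, and the previous argument applies with arc length in place of angle. Letting $a\downarrow\frac12$ gives $\alpha\le1=|B|/2$. $\square$

We do not know that every obstacle is detected by a winding number, so we use the fundamental group instead.

For $F\subseteq\mathbb R^2$, let $X(F)$ be the following $2$-complex. Its vertices are the points of $F$. An edge joins each pair of distinct points at distance at most $1$, and a $2$-cell is attached along each cycle of length $3$ or $4$. Walks are allowed to repeat a vertex.

If $F$ is convex, then $X(F)$ is connected and simply connected. Indeed, a closed walk can be shrunk linearly to a point in small steps, and successive positions are joined by a strip of closed walks of length $4$.

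We use a theorem of Barcelo, Kramer, Laubenbacher and Weaver [1], in the following form. Suppose that a closed walk in a graph becomes null-homotopic when all $3$- and $4$-cycles are filled. Then, after repetition of some of its vertices, it is the boundary of a map from a rectangular box of $\mathbb Z^2$ to the graph that takes neighbors to equal or adjacent vertices. A null-homotopy involves only finitely many cells, so this applies to infinite graphs too.

All squares and rectangles below are axis-parallel. A *circuit* of a square $S$ is a closed walk that goes once counterclockwise around $\partial S$, in steps of arc length at most $\frac12$.

**Lemma 4.** *Let $H$ be a translate of an obstacle, and let $S$ be a square containing $H$ in its interior. No circuit of $S$ is null-homotopic in $X(\mathbb R^2\setminus H)$.*

*Proof.* The conclusion is invariant under translations, so assume that $H$ is an obstacle.

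All circuits of all such squares are freely homotopic. Indeed, two circuits of one square have a common refinement, and inserting a point changes a circuit by a triangle. Two different squares may be interpolated linearly through squares containing $H$ in their interiors, and a fine circuit may be carried along in small steps.

Suppose, therefore, that a circuit of $S=[-R,R]^2$ is null-homotopic. By [1], there is a $1$-Lipschitz map $g$ from a box to $\mathbb R^2\setminus H$ whose boundary values trace this circuit, with repetitions. By repeating rows and columns, and reflecting if necessary, we may take the box to be $[-a,a]^2\cap\mathbb Z^2$ with $a\ge2R$, and its boundary to be traced counterclockwise. We shall extend $g$ to a sheet.

Let $\beta:\mathbb R\to\partial[-1,1]^2$ be the counterclockwise parametrization by arc length, with $\beta(0)=(1,0)$. It has period $8$. On the boundary of the box we can write
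$$
g(a\beta(s))=R\,\beta(\theta(s)),
$$
where $\theta(s+8)=\theta(s)+8$. After linear interpolation, $\theta$ is Lipschitz with constant $a/(2R)\ge1$.

Let $b$ be a large integer. For a site $x=t\beta(s)$ with $a\le t\le a+b$, set
$$
g(x)=R\,\beta\Big(\theta(s)+\frac{t-a}{b}\big(s-\theta(s)\big)\Big).
$$
For neighbors in this annulus, the values of $t$ differ by at most $1$, and those of $s$ by at most $1/a$ modulo $8$. Their images are therefore at distance at most
$$
\frac12+\frac Rb\max_s|s-\theta(s)|,
$$
which is at most $1$ for large $b$.

At $t=a+b$ we have $g(x)=Rx/(a+b)$, and we continue outward with an $(R/(a+b),a+b)$-ramp. None of the new values lies in the interior of $S$. We have constructed a sheet avoiding $H$, a contradiction. $\square$

## 3. The lower bound

This section is devoted to Theorem 1(b). When $L<(1-\varepsilon)L_0$, there is an obstacle $H$ such that many translates of $LH$ contain no point of $P$. One such translate proves nothing, since the embedded grid may go around it. We must show that the grid cannot go around all of them.

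Grimmett and Holroyd [11] proved that $\mathbb Z^d$ has no Lipschitz injection into site percolation on $\mathbb Z^d$. They used closed cubes to produce a coloring that has too few colors to be compatible with a Hex-type lemma. We use that technique, but general obstacles require a different coloring. By Lemma 4, the obstacles are branch points of a cover of the plane. This cover is negatively curved, and we color it by concentric annuli.

A *crossing* of $G_n$ is a sequence of distinct sites joining two opposite sides, with consecutive sites at $\ell^\infty$-distance $1$. By the Hex lemma [8], every $2$-coloring of $G_n$ has a monochromatic crossing.

**Proposition 5 (Blocking).** *There is an absolute constant $C$ with the following property. Let $\ell>20$ and $n\ge2$. For each $v\in\mathbb Z^2$, let*
$$
H_v\subseteq \ell v+[-\ell/10,\ell/10]^2
$$
*be a translate of an obstacle. For every $1$-Lipschitz map $\varphi:G_n\to\mathbb R^2\setminus\bigcup_vH_v$, some crossing of $G_n$ has image of diameter at most $C\ell\log n$.*

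*Proof.* Let $F=\mathbb R^2\setminus\bigcup_vH_v$. Closed walks of length $4$ are null-homotopic in $X(F)$, so $\varphi$ extends continuously to the solid square $[0,n-1]^2$. It therefore has a lift $\tilde\varphi$ to the universal cover $\tilde X$ of the relevant component of $X(F)$.

*The branched cover.* A *lattice cell* is a vertex, edge or unit square of $\mathbb Z^2$. For a lattice cell $\sigma$, let
$$
D_\sigma=\bigcap_{v}\big(\ell v+(-0.6\ell,0.6\ell)^2\big),
$$
where $v$ ranges over the vertices of $\sigma$. Let $\tilde X_\sigma$ be the graph induced by the vertices of $\tilde X$ that lie over $D_\sigma\cap F$.

Define a square complex $Z$ as follows. It has one copy of $\sigma$ for each component of $\tilde X_\sigma$. If $\sigma'$ is a face of $\sigma$, the corresponding face of this copy is given by the component of $\tilde X_{\sigma'}$ containing the given component of $\tilde X_\sigma$.

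When $\dim\sigma\ge1$, the set $D_\sigma$ is a rectangle contained in $F$. Then $X(D_\sigma)$ is simply connected, and each component of $\tilde X_\sigma$ projects isomorphically onto the graph on $D_\sigma$. Consequently each edge of $Z$ lies in exactly one square over each of the two adjacent lattice squares. It follows that the link of any vertex of $Z$ is a cover of the $4$-cycle.

Suppose that the link of a vertex over $v$ contains a $4$-cycle. Take a circuit of $\ell v+[-\ell/2,\ell/2]^2$ that visits the four corners. Its four sides lift to the four edge components in this cycle, and the lifts agree at the corners. So the circuit has a closed lift to $\tilde X$. It is then null-homotopic in $X(F)$, and hence in $X(\mathbb R^2\setminus H_v)$, contrary to Lemma 4. Therefore every cycle in a link of $Z$ has length at least $8$.

Give each square of $Z$ the metric of the regular hyperbolic quadrilateral with angles $\pi/4$, and let $w$ be the diameter of this quadrilateral. Every cycle in a link now has angular length at least $2\pi$. By the link condition and the Cartan–Hadamard theorem [3, Chapters II.4 and II.5], the universal cover $\tilde Z$ of any component of $Z$ is CAT$(-1)$.

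In particular, $\tilde Z$ is Gromov hyperbolic with an absolute constant $\delta$ [3, Chapter III.H]. That is, if $d$ is its metric and $o$ is a base point, then the product $(a|b)=\frac12[d(o,a)+d(o,b)-d(a,b)]$ satisfies
$$
(a|c)\ge\min\{(a|b),(b|c)\}-\delta. \tag{2}
$$

*Lifting the grid.* For $x\in G_n$, choose $v(x)\in\mathbb Z^2$ with $\|\varphi(x)-\ell v(x)\|_\infty\le\ell/2$. Let $e$ be a vertex, edge or unit square of $G_n$. The images of its vertices have diameter at most $2<\ell/10$. Hence the sites $v(x)$, for $x$ a vertex of $e$, lie in a common lattice cell. If $\sigma(e)$ is the smallest such cell, all these images lie in $D_{\sigma(e)}$.

Their lifts belong to a single component of $\tilde X_{\sigma(e)}$, and so determine a cell of $Z$. This assignment of cells respects inclusion of faces. Since closed cells are contractible, there is a continuous map $[0,n-1]^2\to Z$ taking each $e$ into its assigned cell. Lift it to a map $z$ into $\tilde Z$. Then $z(x)$ lies over $v(x)$, and
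$$
d(z(x),z(y))\le w\qquad\text{whenever }\|x-y\|_\infty=1. \tag{3}
$$

*The coloring.* Color $x\in G_n$ by the parity of $\lfloor d(o,z(x))/w\rfloor$, and take a monochromatic crossing. By (3), this integer part has a constant value $j$ along the crossing. Consecutive sites $x,y$ therefore satisfy $(z(x)|z(y))\ge jw-w/2$.

The crossing has at most $n^2$ sites. Repeated bisection using (2) shows that any two of them satisfy
$$
(z(x)|z(y))\ge jw-w/2-\delta\lceil2\log_2n\rceil .
$$
Both $z(x)$ and $z(y)$ are within $(j+1)w$ of $o$, so
$$
d(z(x),z(y))\le3w+2\delta\lceil2\log_2n\rceil .
$$
The cellular projection from $\tilde Z$ to the plane is Lipschitz with an absolute constant. Hence $\|v(x)-v(y)\|=O(\log n)$, and the proposition follows. $\square$

We also need a standard counting estimate. From now on, constants may depend on the model and on parameters that have been fixed, but not on $n$.

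**Lemma 6.** *There is a constant $C$ such that the following holds w.h.p. For every $s\ge\sqrt{\log N}$ and every rectangle $S\subseteq[0,m]^2$ with sides at most $s$,*
$$
\big|\,|P\cap S|-N|S|/m^2\,\big|\le Cs\sqrt{\log N}.
$$

*Proof.* There are $O(N^2)$ rectangles with integer corners. For each, take the least admissible $s$. The count is binomial or hypergeometric, with mean $N|S|/m^2\le s^2$. Bernstein's inequality applies in both cases [12], and gives failure probability at most $N^{-3}$ for large $C$. Any other rectangle lies between two integer rectangles, the smaller possibly empty, whose areas differ by $O(s)$. $\square$

*Proof of Theorem 1(b).* Put $L=(1-\varepsilon)L_0$ and $\ell=\lceil n^{1-\varepsilon/2}\rceil$. Choose an obstacle $H$ with $|H|<(1+\varepsilon)\alpha$. Then
$$
\lambda|H|L^2\le(1-\varepsilon^2)(1-\varepsilon)\log N. \tag{4}
$$

In the wafer model, let $P^+$ be site percolation on $\mathbb Z^2+(\frac12,\frac12)$ with parameter slightly greater than $p$. In the continuum model, let it be a Poisson process with intensity slightly greater than $1$. We may couple so that $P\subseteq P^+$ w.h.p.

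Since $H$ is compact, a translate of $LH$ contains at most $(|H|+o(1))L^2$ lattice points. By (4), the parameter of $P^+$ can be chosen so that, for large $n$, each translate of $LH$ is disjoint from $P^+$ with probability at least $N^{-(1-\varepsilon)}$.

Divide all lengths by $L$. Each square $\ell v+[-\ell/10,\ell/10]^2$ contains at least $c\ell^2$ disjoint translates of $H$, for some $c>0$. The probability that they all meet $P^+$ is at most $\exp(-cN^{\varepsilon/2})$. Only $O(N)$ of these squares meet the rescaled domain, and the others contain no points of $P$. Thus w.h.p. there are translates $H_v$ as in Proposition 5, all disjoint from $P$.

Assume this event and that of Lemma 6. Suppose that $\varphi:G_{n'}\to P$ is a $1$-Lipschitz injection in the rescaled picture. Take the crossing given by Proposition 5; say it meets every column. For large $n$ we have $\ell\le n'$, so in each column we may choose $\ell$ consecutive sites that include a site of the crossing.

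The images of these $n'\ell$ sites form a set of diameter $O(\ell\log n)$. By Lemma 6, such a set contains $O(\ell^2L^2\log^2n)$ points of $P$. Injectivity now gives
$$
n'=O(\ell\log^3n)=O(n^{1-\varepsilon/2}\log^3n),
$$
which is false for large $n$. $\square$

## 4. The upper bound

It remains to establish Theorem 1(a). We divide the domain into tiles whose side is a small multiple of $L_0$, and call a tile poor if it has few points. Locally, the poor tiles have too little area to form an obstacle, so we can lay a sheet that avoids them. Every point of $P$ is then assigned to a nearby site of the sheet.

Each site receives on the order of $\log N$ points, and we must partition $G_n$ into regions of exactly these sizes, adjacent in the same pattern as the sites. The regions are allowed to drift away from their positions in a regular partition. This freedom is what removes the exponent $3/4$.

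The two deterministic steps are as follows. Given $\eta$ with $1/\eta$ a positive integer, a *tile* is a closed square $\eta(x+[0,1]^2)$ with $x\in\mathbb Z^2$. Let $J$ be the least integer with $J\eta^2\ge\alpha$.

**Proposition 7 (Patching).** *There is an integer $R=R(\eta)\ge1$ with the following property. Let $\Pi$ be a finite family of tiles, no $J$ of which have a union of $\ell^\infty$-diameter at most $R$. Then some sheet $g$ avoids every tile of $\Pi$ and satisfies $\|g(x)-x/2\|_\infty\le R$ for all $x$.*

**Proposition 8 (Inflation).** *For each integer $A\ge1$ there is $h_0$ with the following property. Let $h=n/k\ge h_0$. Let $\mu_{u,j}$, for $u\in G_k$ and $0\le j\le A$, be nonnegative integers with total $n^2$, and put $\mu_u=\sum_j\mu_{u,j}$. Assume that*
$$
\mu_{u,0}\ge h^2/A,\qquad \mu_u\le Ah^2,\qquad
\Big|\sum_{u\in S}(\mu_u-h^2)\Big|\le Ash^2 \tag{5}
$$
*for all $u$ and all rectangular boxes $S\subseteq G_k$, where $s$ is the number of sites on the longer side of $S$. Then $G_n$ has a partition into sets $V_{u,j}$ of sizes $\mu_{u,j}$ such that each edge of $G_n$ does one of the following:*

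(i) *lies within one part;*

(ii) *joins $V_{u,0}$ to $V_{u,j}$ for some $u$ and $j$;*

(iii) *joins $V_{u,0}$ to $V_{v,0}$ for some neighbors $u,v$.*

*Proof of Proposition 7.* Distances and diameters of sets are measured in $\ell^\infty$ in this proof, and a family of tiles is identified with its union.

A family $T$ of fewer than $J$ tiles has area less than $\alpha$, so it is avoided by some sheet $g_T$. Up to integer translations there are finitely many such families of diameter at most $D$. We may therefore choose the sheets, and a nondecreasing function $r$, so that the following holds. If $T$ has diameter at most $D$ and $g_T(x)\ne x/2$, then both $x/2$ and $g_T(x)$ are within $r(D)$ of $T$.

Set $D_1=1$ and $D_{j+1}=2D_j+2r(D_j)+1$, and let $R=\lceil D_{2J}\rceil$. We may assume that $\Pi$ is nonempty, in which case the hypothesis forces $J>1$.

Consider the partitions of $\Pi$ in which each part has some number $j<J$ of tiles and diameter at most $D_j$. The partition into single tiles is one of these. Choose one with the fewest parts.

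Suppose that two parts, with $i\le j$ tiles, are at distance at most $r(D_i)+r(D_j)+1$. Their union has diameter at most $D_{j+1}\le D_{i+j}\le R$. By hypothesis it then has fewer than $J$ tiles, so the two parts could be merged. This contradicts minimality.

For a part $T$ with $j$ tiles, let $T^+$ be its closed $r(D_j)$-neighborhood. We have shown that these neighborhoods are at mutual distance greater than $1$. Put $g(x)=g_T(x)$ if $x/2\in T^+$, and $g(x)=x/2$ if $x/2$ lies in no such neighborhood.

On any pair of neighbors, $g$ agrees with a single sheet, so $g$ is a sheet. If $x/2\in T^+$, then $g(x)\in T^+\setminus T$. Hence $g$ avoids $\Pi$, and its displacement is at most $D_j+2r(D_j)\le R$. $\square$

Proposition 8 rests on a statement about prescribed areas. It is a version, for a finite square, of the criterion of Burago and Kleiner [4]; see also Rivière and Ye [17]. We give a proof using the heat-flow transport map studied by Kim and Milman [13]. Write $Q_u=u+[0,1]^2$.

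**Lemma 9.** *For each $A\ge1$ there is $K$ with the following property. Let $a_u\in[1/A,A]$, for $u\in G_k$, have sum $k^2$. Suppose that $|\sum_{u\in S}(a_u-1)|\le As$ for all $S$ and $s$ as in (5). Then there is a $K$-bi-Lipschitz homeomorphism $\Phi$ of $[0,k]^2$ such that $|\Phi(Q_u)|=a_u$ for all $u$.*

*Proof.* Constants in this proof depend only on $A$. Fix a smooth probability density $\psi$ supported in $(0,1)^2$, and define on $[0,k]^2$
$$
\rho(x)=\frac1{2A}+\sum_u\Big(a_u-\frac1{2A}\Big)\psi(x-u).
$$
Then $\int_{Q_u}\rho=a_u$. Extend $\rho$ by reflection in the lines $x_i\in k\mathbb Z$. The extension is smooth and periodic, has mean $1$, and is at least $1/(2A)$. Its derivatives of orders one and two are bounded by a constant.

We claim that every rectangle $S\subset\mathbb R^2$ satisfies
$$
\Big|\int_S(\rho-1)\Big|\le C(1+\operatorname{diam}S). \tag{6}
$$
For $S\subseteq[0,k]^2$ this follows from the hypothesis, by rounding the corners. In general, cut $S$ along the lines of reflection. Full squares contribute $0$. There are $O(1+k^{-1}\operatorname{diam}S)$ other pieces, and each contributes $O(1+\min\{k,\operatorname{diam}S\})$. This proves (6).

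Let $\gamma_t$ be the heat kernel and $\rho_t=\rho*\gamma_t$, so that $\partial_t\rho_t=\Delta\rho_t$. For fixed $x$, put
$$
F(y)=\int_0^{y_1}\!\!\int_0^{y_2}\big(\rho(x+z)-1\big)\,dz_2\,dz_1 .
$$
By (6), $|F(y)|\le C(1+\|y\|)$. Let $\partial$ be a spatial derivative of order $i\in\{1,2\}$. Integration by parts and scaling give, for $t\ge1$,
$$
|\partial\rho_t(x)|=\Big|\int F(y)\,\partial_1\partial_2\partial\gamma_t(y)\,dy\Big|\le Ct^{-(i+1)/2}.
$$
For $t\le1$ these derivatives are bounded by those of $\rho$. Since $\rho_t\ge1/(2A)$, the vector field $\xi_t=-\nabla\log\rho_t$ has Lipschitz constant at most $C\min\{1,t^{-3/2}\}$.

This bound is integrable in $t$. By Gronwall's inequality, the flow $\Phi_t$ of $\xi_t$ is $K$-bi-Lipschitz, with $K$ independent of $t$ and $k$. By symmetry, $\xi_t$ is tangent to the lines of reflection, so $\Phi_t$ maps $[0,k]^2$ onto itself. The heat equation can be written as $\partial_t\rho_t+\operatorname{div}(\rho_t\xi_t)=0$, so $\Phi_t$ pushes the density $\rho$ forward to $\rho_t$.

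For fixed $k$, periodicity implies that $\rho_t\to1$ and $\xi_t\to0$ exponentially fast. Thus $\Phi_t$ converges uniformly to a $K$-bi-Lipschitz homeomorphism $\Phi$ of the square, which pushes $\rho$ forward to Lebesgue measure. In particular $|\Phi(Q_u)|=\int_{Q_u}\rho=a_u$. $\square$

*Proof of Proposition 8.* Again, constants depend only on $A$. Apply Lemma 9 with $a_u=\mu_u/h^2$, and define $\Psi:[0,n]^2\to[0,k]^2$ by $\Psi(y)=\Phi^{-1}(y/h)$. The maps $\Psi$ and $\Psi^{-1}$ have Lipschitz constants at most $K/h$ and $Kh$, and $|\Psi^{-1}(Q_u)|=\mu_u$.

*Rounding.* We round the two coordinates of $\Psi$ on staggered blocks, so that no edge is sent to a diagonal. For $x\in G_n$, put
$$
b(x)=2\lfloor x/2\rfloor,\qquad b'(x)=2\lfloor(x+(1,1))/2\rfloor,
$$
with integer parts taken coordinatewise. Along every edge, one of $b$ and $b'$ is constant. With $[t]=\min\{\lfloor t\rfloor,k-1\}$, define
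$$
\tau(x)=\big([\Psi_1(b(x))],\,[\Psi_2(b'(x))]\big)\in G_k .
$$
For large $h$, the map $\tau$ takes neighbors to equal or neighboring sites.

Let $W_u=\tau^{-1}(u)$. If $x\in W_u$, then every point of $\Psi(Q_x)$ is within $O(1/h)$ of $Q_u$. In particular, $W_u$ has diameter $O(h)$.

Let $E_u$ be the preimage under $\Psi$ of the $(C/h)$-neighborhood of $\partial Q_u$, for a large constant $C$. Then $|E_u|=O(h)$. If $x\in W_u$ has a neighbor in $G_n\setminus W_u$, then $Q_x\subseteq E_u$. Let $W_u^\circ$ be the set of sites of $W_u$ having no such neighbor. It follows that
$$
|W_u\setminus W_u^\circ|=O(h). \tag{7}
$$

*The rounding errors.* Let $\omega(u,v)$ be the area of $\Psi^{-1}(Q_v)\cap\bigcup_{x\in W_u}Q_x$. For $u\ne v$, this set is contained in $E_u$, and it is empty unless $\|u-v\|_\infty=1$. Moreover,
$$
|W_u|-\mu_u=\sum_{v\ne u}\big(\omega(u,v)-\omega(v,u)\big)=O(h). \tag{8}
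$$

Send an amount $\omega(u,v)$ from $u$ to $v$ along a path of at most two edges in $G_k$. This gives a flow of size $O(h)$ on each edge, whose net outflow at $u$ is the integer $|W_u|-\mu_u$. By the integrality theorem for network flows, there are nonnegative integers $\theta(u,v)=O(h)$, indexed by ordered pairs of neighbors, with
$$
\sum_v\big(\theta(u,v)-\theta(v,u)\big)=|W_u|-\mu_u. \tag{9}
$$

*The partition.* List $W_u^\circ$ row by row. Each row has $O(h)$ entries, so neighbors are at most $D=O(h)$ places apart in the list. Select intervals in the list, separated by $D$ unused entries, of lengths $\mu_{u,j}$ for $1\le j\le A$ and $\theta(u,v)$ for each neighbor $v$ of $u$.

The number of entries required is at most $\mu_u-h^2/A+O(h)$. By (7) and (8), there are enough entries when $h$ is large. No edge joins two distinct selected intervals.

For $j\ge1$, let $V_{u,j}$ be the interval of length $\mu_{u,j}$. Let $V_{u,0}$ consist of the unselected sites of $W_u$, together with the intervals of length $\theta(v,u)$ selected in the neighboring sets $W_v$. By (9), $|V_{u,0}|=\mu_{u,0}$.

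An edge leaving a selected interval of $W_u$ ends at an unselected site of $W_u$, so it is of type (ii) or (iii). An edge between unselected sites is of type (i) or (iii), by the property of $\tau$. $\square$

*Proof of Theorem 1(a).* Fix $\varepsilon>0$ and $\eta$, with $1/\eta$ a positive integer. Put
$$
M=\Big\lfloor\frac m{(1+\varepsilon)L_0}\Big\rfloor,\qquad L=\frac mM=(1+\varepsilon+o(1))L_0 .
$$
Since $\varepsilon$ and $\eta$ may be taken arbitrarily small, it suffices to prove that $\Lambda_n(P)\le(1+4\eta)L$ w.h.p.

Divide all lengths by $L$, so that $P\subset[0,M]^2$. Count each point of $P$ in exactly one tile, using half-open squares. A tile in $[0,M]^2$ is *poor* if it has fewer than $c\log N$ points, where $c>0$ is chosen next.

*Poor tiles.* Fix $j\le J$ distinct tiles in $[0,M]^2$, and let $Y$ be the total number of points in them. In the original units, their area, or their number of lattice points in the wafer model, is
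$$
(1+o(1))j\eta^2L^2\ge(1+o(1))\,\frac jJ\,\frac{(1+\varepsilon)^2\log N}{\lambda}.
$$
For $t\in(0,1)$ we have
$$
\mathbb E\,t^Y\le\exp\big(-(\lambda_t+o(1))j\eta^2L^2\big).
$$
Here $\lambda_t=1-t$ in the continuum model. In the wafer model $\lambda_t=-\log(1-p+pt)$, by Hoeffding's comparison of sampling with and without replacement [12].

In both cases $\lambda_t\to\lambda$ as $t\to0$. Choose $t$ with $\lambda_t(1+\varepsilon)^2>(1+2\varepsilon)\lambda$, and define $c$ by $c\log(1/t)=\varepsilon/J$. For large $n$, Markov's inequality gives
$$
\mathbb P(\text{all $j$ tiles are poor})\le t^{-jc\log N}\,\mathbb E\,t^Y\le N^{-(1+\varepsilon)j/J}. \tag{10}
$$

Let $f:[-M,2M]^2\to[0,M]^2$ be the map that folds along the four lines $x_1,x_2\in\{0,M\}$. It takes tiles to tiles and does not increase distances. Let $\Pi$ be the family of tiles that fold onto poor tiles, and let $R$ be as in Proposition 7.

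Consider a family of $J$ tiles in $[-M,2M]^2$ with $\ell^\infty$-diameter at most $R$. Let $i\in\{0,1,2\}$ be the number of coordinate directions in which it has tiles on both sides of a fold. For each $i$ there are $O(N^{1-i/2})$ such families, and each folds onto at least $J/2^i$ distinct tiles. By (10), the probability that any such family is contained in $\Pi$ is
$$
O\Big(\sum_{i=0}^2N^{1-i/2-(1+\varepsilon)/2^i}\Big)=o(1).
$$
Hence, w.h.p., Proposition 7 provides a sheet $g$ that avoids $\Pi$ and has displacement at most $R$. Assume this event and that of Lemma 6.

*Assigning the points.* Let
$$
U=\{u\in\mathbb Z^2:u/2\in[-R-1,M+R+1]^2\}.
$$
This is a translate of $G_k$, where $k=2M+4R+5$. Put $h=n/k$. Then $h^2$ is of order $\log N$, and
$$
h^2=\frac N{4M^2}\big(1+O(1/k)\big). \tag{11}
$$

For large $n$ we have $g(U)\subset(-M,2M)^2$. For each $u\in U$, choose a tile in $[0,M]^2$ containing $f(g(u))$, and call it the *host* of $u$. Since $g$ avoids $\Pi$, no host is poor.

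The host of $u$ is at bounded distance from $u/2$, so each tile is the host of at most $C_1$ sites, for a constant $C_1$. We may therefore choose disjoint sets $P_{u,0}\subseteq P$, where $P_{u,0}$ consists of $\lfloor c\log N/C_1\rfloor$ points in the host of $u$.

Next consider any tile in $[0,M]^2$, with center $z$. By (1), there is a site $u$ with $\|g(u)-z\|\le1$. This site belongs to $U$, and $\|f(g(u))-z\|\le1$. Assign all remaining points of the tile to $u$, as a single set $P_{u,j}$ with a new index $j\ge1$. Each site receives a bounded number of such sets. Let $\mu_{u,j}=|P_{u,j}|$, with value $0$ for unused indices.

*Checking (5).* The first inequality holds by the choice of $P_{u,0}$. The second holds because, by Lemma 6, each tile has $O(\log N)$ points.

For the third, note that every point assigned to $u$ is at bounded distance from $u/2$. Let $S\subseteq U$ be a box with longer side $s$. The number of points assigned to $S$ lies between the numbers of points in two rectangles of $[0,M]^2$, the smaller possibly empty. Each has sides $O(s)$ and area $|S|/4+O(s)$. By Lemma 6, (11) and the bound $|S|\le sk$,
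$$
\sum_{u\in S}\mu_u=\frac{N|S|}{4M^2}+O(s\log N)=h^2|S|+O(sh^2).
$$
Thus (5) holds with a constant $A$ independent of $n$, while $h\to\infty$.

*The embedding.* Take the partition given by Proposition 8, and map each $V_{u,j}$ bijectively onto $P_{u,j}$. This defines a bijection $G_n\to P$.

Each $P_{u,j}$ has diameter at most $2\eta$. The points of $P_{u,0}$ are within $2\eta$ of $f(g(u))$, and those of $P_{u,j}$ with $j\ge1$ are within $1+\eta$ of it. Finally, $\|f(g(u))-f(g(v))\|\le1$ for neighbors $u,v$. Edges of types (i), (ii) and (iii) therefore have images of length at most $2\eta$, $1+3\eta$ and $1+4\eta$, respectively. In the original units, $\Lambda_n(P)\le(1+4\eta)L$. $\square$

## 5. Open questions

**5.1.** What is the value of $\alpha$ for the Euclidean norm, or for the $\ell^1$-norm? Is the infimum attained?

**5.2.** In dimension $d\ge3$, the matching theorem of Shor and Yukich [18] gives a spanning grid with edges of length $O((\log N)^{1/d})$. Does the optimal length, divided by $(\log N)^{1/d}$, converge in probability? Our proof of Proposition 5 is specific to the plane.

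**5.3.** What is the second-order term in $\Lambda_n(P)^2$? How does it change if a small proportion of the points may be discarded?
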